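# Geometry, Indices and $N=1$ Duality in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the electric and magnetic superconformal indices agree for the three Brodie–Strassler dualities with gauge group $SU(N_c)$ and superpotential $W={\rm Tr}X^{k+1}+{\rm Tr}XY\widetilde Y$. The tensors $Y,\widetilde Y$ are both symmetric or both antisymmetric for odd $k$, or have opposite symmetry for any $k$. The identities hold at every finite rank, with two or more flavors and all fugacities. They sharpen the D-brane charge counting of Ahn, which gives only the dual rank, and settle the corresponding conjectures of Spiridonov and Vartanov.

## 1. Introduction and Analytic Setup

A proposed $N=1$ duality can be tested by following branes through a transition or by counting protected operators.

Approach I) follows the branes. Ahn [1] applied the Calabi–Yau construction of Ooguri and Vafa [2] to five families of Brodie–Strassler models [3] and recovered their magnetic gauge groups from charge conservation. The fourth and fifth families, $SU(N_c)$ with an adjoint and two tensors, are related to later orientifold constructions [4].

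Approach II) compares superconformal indices [5], and so also tests the mesons, the baryon map and infinitely many other protected states. For Seiberg duality the equality is a theorem of Rains [6], as Dolan and Osborn observed [7]. Spiridonov and Vartanov [8] stated the identities for the Brodie–Strassler models as conjectures. For the related two-adjoint theory there are large-rank checks [9] and three-dimensional finite-rank checks [10]. With a single tensor, a symplectic duality has been derived by deconfinement [11], and special cases of the Kutasov–Schwimmer identity have been proved [12]. Amariti and Mascherpa [13] recently reduced the fourth and fifth families to three dimensions, assuming the four-dimensional identities. We know of no proof of these for general $k$ and rank.

In this paper we prove them. We do not treat the first three families of [1], and equality of indices does not by itself prove infrared equivalence. The proof borrows several ideas: screening currents and their pole cancellation [14], total $q$-differences and dense sets of parameters [6,15], residues as Higgsing [16], and the large-rank Gaussian integral [7,9]. The new ingredient is an elliptic screening current made of two simple ones.

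We now set up the integrals. Let $\epsilon,\bar\epsilon=\pm1$ be the symmetries of $Y,\widetilde Y$, with $+$ for symmetric, and put $e=(1+\epsilon)/2$, $\bar e=(1+\bar\epsilon)/2$. **If $\epsilon=\bar\epsilon$, we take $k$ odd.** For generic $|p|,|q|<1$ put
$$\tau^{2k+2}=pq,\qquad t=\tau^2,\qquad u=\tau^k,\qquad c=t/u .$$
The functions
$$\Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},\qquad \theta(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x)$$
obey
$$\Gamma(qx)=\theta(x)\Gamma(x),\quad \Gamma(x)\Gamma(pq/x)=1,\quad \theta(p/x)=\theta(x),\quad \theta(1/x)=-\theta(x)/x .$$

We identify a list of fugacities with its sum. For $f=\sum n_ix_i$ write $\Gamma[f]=\prod\Gamma(x_i)^{n_i}$, and similarly $\theta[f]$. The operation $f^*$ inverts all variables and $\psi f$ squares them. We write $\equiv$ for equality modulo $g+pq\,g^*$, which does not change $\Gamma[f]$. Also
$$[n]=1+t+\dots+t^{n-1},\qquad \lambda=\sum_{j=0}^{k-1}(-\epsilon\bar\epsilon\,t)^j .$$

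Fundamentals $a$ and antifundamentals $b$ enter through $S=\sum a-\sum pq/b$. For $\ell\in\mathbb Z$ define
$$\Psi=\prod_{i\ne j}\frac{\Gamma(tz_i/z_j)}{\Gamma(z_i/z_j)}\prod_{i<j}\Gamma(uz_iz_j)\Gamma\Big(\frac u{z_iz_j}\Big)\prod_i z_i^\ell\,\Gamma(uz_i^2)^e\,\Gamma(u/z_i^2)^{\bar e}\,\Gamma[Sz_i],$$
$$I_N(S;\ell)=\frac{\kappa^N}{N!}\oint\Psi\prod_{i=1}^N\frac{dz_i}{2\pi{\rm i}z_i},\qquad \kappa=(p;p)_\infty(q;q)_\infty\Gamma(t).$$
Initially all $|a|,|b|<1$ and the contour is the unit torus. The $SU(N)$ index ${\cal I}_N(S;\zeta)$, with baryon fugacity $\zeta=\prod z_i$, is determined by
$$I_N(S;\ell)=\kappa\oint\zeta^\ell\,{\cal I}_N(S;\zeta)\frac{d\zeta}{2\pi{\rm i}\zeta}.$$

Let $A$ and $B$ be the lists of $F$ fundamentals and $\bar F$ antifundamentals that the duality acts on. The proof also uses *spectators*, which are the same on both sides:

- type I: $r$ pairs of a fundamental $\alpha$ and an antifundamental $\beta$, with $\alpha\beta=u^2$;
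- type II: $s$ pairs of antifundamentals $\beta,\beta'$, with $\beta\beta'=tu$.

Let $S$ describe all these quarks, and obtain $\widetilde S$ by $a\to c/a$, $b\to c/b$ in $A,B$. The anomaly conditions and the dual rank are
$$F+4\epsilon=\bar F+2s+4\bar\epsilon,\qquad \prod_A a\prod_B b=c^{(F+\bar F)/2}\tau^{\widetilde N-N},\tag{1.1}$$
$$N+\widetilde N=\tfrac{3k}2(F+\bar F)+2(\epsilon+\bar\epsilon)+2r+ks.\tag{1.2}$$
The meson factor and the baryon shift are
$$M=\Gamma\Big[[k](1+u^2)AB+\tfrac u2[k](A^2+B^2)+\tfrac u2\lambda(\bar\epsilon\,\psi A+\epsilon\,\psi B)+AL+BL'\Big],\tag{1.3}$$
$$\mu=\tau^{k((k-2)\bar F+N-\widetilde N)/2}\prod_Bb^k,$$
where $L=\sum_{\rm I}(\beta+u\alpha)+[k]\sum_{\rm II}(\beta+\beta')$ and $L'=\sum_{\rm I}(\alpha+u\beta)$.

**Theorem.** *Let $F+\bar F\ge4$ and $N,\widetilde N\ge0$, and assume (1.1), (1.2). Then, as meromorphic functions,*
$$I_N(S;\ell)=\mu^\ell M\,I_{\widetilde N}(\widetilde S;\ell)\qquad(\ell\in\mathbb Z).\tag{1.4}$$
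*If $N,\widetilde N\geq1$, then also*
$${\cal I}_N(S;\zeta)=M\,{\cal I}_{\widetilde N}(\widetilde S;\zeta/\mu).\tag{1.5}$$

The rest of this section prepares the proof. Let $\cal M$ be the monoid generated by $t,p,q$.

**Lemma 1.** *$I_N$ is meromorphic in the nonzero quark fugacities, jointly with $\tau,q$. Its poles lie on the divisors*
$$ab\,m=1,\qquad uaa'm=1,\qquad ubb'm=1\qquad(m\in{\cal M}),$$
*where $a=a'$ and $b=b'$ are allowed. The same holds for ${\cal I}_N$, with further divisors on which a monomial involving $\zeta$ equals $1$.*

*Proof.* $\Psi$ is a holomorphic function divided by factors $1-x$, where the $x$ are monomials whose $z$-exponents lie in a finite set. Call a torus *valid* if all $|x|<1$ on it. Fix a compact parameter set, convex in $\log|\cdot|$, that meets the initial region. Restrict the tori to $e^{-R}<|z_i|<e^R$. All but finitely many factors have $|x|<1$ there, and we count those as part of the numerator.

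At a given parameter point, Gordan's theorem gives either a valid torus or a $z$-independent product $\gamma$, of the $x$'s and the $e^{-R}z_i^{\pm1}$, with $|\gamma|\geq1$. We may take $\gamma$ minimal. Its length is then bounded, so for large $R$ it has the form $x_1\cdots x_\nu$. The identity
$$1-\gamma=\sum_i x_1\cdots x_{i-1}(1-x_i)$$
writes $\Psi$ as $(1-\gamma)^{-1}$ times a sum of terms with one denominator fewer.

After finitely many steps every term has a valid torus. The parameters for which it has one form a log-convex set containing the starting point, which gives the continuation. A minimal $\gamma$ is either a closed chain of tensor factors, with $|\gamma|<1$, or a chain joining two quark factors. Counting the degree in $z$ gives the listed forms. For ${\cal I}_N$, eliminate $z_N$ first. ∎

With $Z=\sum z_i$, the integrand $\kappa^N\Psi$ is $\prod z_i^\ell$ times $\Gamma[{\cal E}(Z;S)]$, where
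$${\cal E}(Z;S)=(t-1)ZZ^*+\tfrac u2(Z^2+\epsilon\,\psi Z)+\tfrac u2(Z^{*2}+\bar\epsilon\,\psi Z^*)+SZ$$
and each zero mode $1/\Gamma(1)$ is read as $(p;p)_\infty(q;q)_\infty$. Expanding gives
$${\cal E}(V+Z;S)\equiv{\cal E}(V;S)+{\cal E}(Z;S_V),\qquad S_V=S-(1-t)\big((1+u^2)V^*-uV\big).\tag{1.6}$$
The duality is a shift of this kind by the formal list
$$V_0=\frac{uA-tA^*+B-cB^*}{1-t}:\qquad S_{V_0}=\widetilde S,\qquad M=\Gamma[{\cal E}(V_0;S)].\tag{1.7}$$
The first equality is direct. For the second, use
$${\cal E}(V_0;S)\equiv\tfrac12(S+\widetilde S)V_0+\tfrac u2(\epsilon\,\psi V_0+\bar\epsilon\,\psi V_0^*)$$
and eliminate $A^*,B^*$ by $f\equiv-pq\,f^*$. The mixed terms $AA^*,BB^*,AB^*$ cancel, and the rest is (1.3). By (1.6), exchanging the two theories inverts $M$. By (1.1), it inverts $\mu$.

**Lemma 2.** *Consider the divisor $\gamma=1$ in one of the cases*

*(a) $\gamma=abt^{n-1}$ with $1\le n\le k$, and $V=b[n]$;*

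*(b) $\gamma=uaa'$, and $V=1/a+ua$.*

*Near a generic point of the divisor, $I_N(S;\ell)$ differs by a holomorphic function from*
$$\Big(\prod_{w\in V}w\Big)^\ell\,\Gamma[{\cal E}(V;S)]\,I_{N-|V|}(S_V;\ell),$$
*whose only singular factor is $\Gamma(\gamma)$.*

*Proof.* Move the contour across the pole $z=b$. Only one variable can be pinned there, since the vector factor vanishes at coincident points. Hence
$$I_N(S;\ell)=I'+b^\ell\,\Gamma[{\cal E}(b;S)]\,I_{N-1}(S_b;\ell),$$
where $I'$ has that pole on the other side of the contour. The pole $z=1/a$ is treated in the same way. Apply this to the elements of $V$ in turn.

In case (a), after $j$ steps $b$ has been replaced by antifundamentals $t^jb,\ u^2t^jb,\ t^{1-j}u/b$ and fundamentals $t/b,\ ub$. In case (b), after one step $a$ has been replaced by fundamentals $ta,\ pqa,\ u/a$ and antifundamentals $t/a,\ ua$.

Among the chains of Lemma 1, the only one equal to $1$ on the divisor joins the next element of $V$ to the other quark. In $I'$ such a chain must contain an extra factor $p$ or $q$, and so differs from $1$. The proof of Lemma 1 therefore shows that each $I'$, and the last integral, is holomorphic. Equation (1.6) combines the prefactors. ∎

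**Lemma 3.** *Suppose (1.4) holds on a family in which a spectator pair can move freely. Let its antifundamental $\beta$ tend to $pq/a$, with $a\in A$. Assume that the limit meets no further pole of the integrals, and no further pole or zero of the gamma prefactors. Then (1.4) holds for the theory obtained as follows.*

*(I) For type I: $a\to a/t$, $r\to r-1$, $\widetilde N\to\widetilde N-2$.*

*(II) For type II: $a$ is replaced by $b=a/u\in B$, $s\to s-1$, $\widetilde N\to\widetilde N-k$.*

*Exchanging the two theories gives a third move, (I′): $a\to ta$, $r\to r-1$, $N\to N-2$.*

*Proof.* On the electric side $a$ and $\beta$ cancel. Put $\gamma=pq/(a\beta)$. On the magnetic side apply Lemma 2(b) to $c/a,\alpha$ for type I, and Lemma 2(a) with $n=k$ to $c/a,\beta'$ for type II. The pole $\Gamma(\gamma)$ cancels the factor $\Gamma(a\beta)$ of $M$.

The pinned lists are $V=ua/t+t/a$ and $V=b[k]$. In both cases $V_0+V$ is the list (1.7) of the new theory, so (1.6) gives the new $M$ and $\widetilde S$. The product of the elements of $V$ is $u$ or $b^kt^{k(k-1)/2}$, which is the change in $\mu$. ∎

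## 2. Index Realization of $N=1$ Duality

We first treat equal ranks near a self-dual configuration. We then reach arbitrary ranks by absorbing spectators, and finally read off the models of [1].

**1) $SU(N_c)$ with self-dual fundamentals:**

Take $\bar F=0$ and $N=\widetilde N$, and group the fundamentals into pairs $(a,a')$ with $aa'=c$. Call this list $A_0$. Insert
$$Q=\prod_v\prod_j\theta(vz_j),$$
where $v$ runs over $2n$ generic points, divided into two sets $X_+,X_-$ of size $n$.

Put $\deg x=\log|x|/\log|\tau|$ and integrate over the torus $\deg z_j=\delta=k/2-1/4$. Choose the following degrees.

- $a$, $a'$ and $v$ have degree close to $1-k/2$.
- Type I spectators have $\deg\alpha=k-\delta$ and $\deg\beta=k+\delta$.
- Type II spectators have degree $k/2+1$.
- $\deg q$ is sufficiently small, depending on $k$ and $n$.

The torus is then valid for $\Psi$.

Define
$$\phi(x,z)=\frac{\theta(xz)}{\theta(ux/z)\,\theta(uz/x)},\qquad J(x)=\prod_j\phi(x,z_j).$$
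A *screening pair* is
$$(x,y)=\big(\tau^i\xi/\sqrt u,\ \ \tau^i/(\xi\sqrt u)\big),\qquad i=0,\dots,k,$$
so that $xy=t^i/u$. The step $x\to x/t$ at fixed $y$ is $(i,\xi)\to(i-1,\xi/\tau)$. Write $Df=f(x,y)/f(x/t,y)$.

We insert $\prod J(x)J(y)$ for $n$ screening pairs, with a coefficient $K$. We want the residue of one term at $z_j=ux$ to cancel the residue of the term with $x/t$ at $z_j=ux/q$.

Each other variable $w=z_l$ contributes equally to the two residues. Indeed, with $z=ux$, the vector and adjoint factors together with the denominators of $\phi$ give the ratio
$$\frac{\theta(w/z)\,\theta(z/tw)}{\theta(z/w)\,\theta(tw/z)}=\frac1t,$$
while the tensor factors together with the numerator of $\phi$ give
$$\frac{\theta(xw)\,\theta(t/xw)}{\theta(1/xw)\,\theta(xw/t)}=t.$$
The cancellation condition is therefore
$$DK=\frac p{u^2}\,\frac{\theta(t^2u/x^2)}{\theta(ux^2)}\,T_\omega(x),\qquad T_\omega(x)=\frac{\omega(ux/q)}{\omega(ux)}.\tag{2.1}$$
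Here $\omega(z)$ is the product of all one-variable factors other than $\phi(x,z)$.

To solve (2.1), put
$$\pi(w)=\prod_{l=0}^k\theta(t^lw),\qquad \rho(x,y)=\frac{\pi(x/y)\,\pi(y/x)}{\pi(xy/u)},\qquad \langle m\rangle=\frac{\theta(t^m\xi^2)}{\tau^m\xi}.$$
Let $G_m=\langle m\rangle\langle m-2\rangle\cdots\langle-m\rangle$, with $G_{-1}=1$, and define
$$h_i=\frac{\langle0\rangle\prod_{m=-k}^k\langle m\rangle}{G_i^{1-\bar e}\,G_{i-1}^{e}\,G_{k-i}^{1-e}\,G_{k-i-1}^{\bar e}},$$
$$\Sigma_i=\prod_{\rm I}\theta\Big(\frac\beta{ux}\Big)\theta\Big(\frac\beta{uy}\Big)\ \prod_{\rm II}\bigg[\xi^i\prod_{l=0}^{i-1}\theta\Big(\frac{t^l\beta}{ux}\Big)\theta\Big(\frac{t^l\beta'}{ux}\Big)\bigg]\prod_{(a,a')}\bigg[\xi^{2k-i}\prod_{l=1}^{2k-i}\theta\Big(\frac{t^{k-l}a}x\Big)\theta\Big(\frac{t^{k-l}a'}x\Big)\bigg],$$
$$K=\prod_{(x,y)}\frac{\eta_i\,h_i\,\Sigma_i}{\prod_v\pi(vx/u)\,\pi(vy/u)}\ \prod_{\{(x,y),(x',y')\}}t^{-3ii'}\rho(x,x')\rho(x,y')\rho(y,x')\rho(y,y').\tag{2.2}$$

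**Lemma 4.** *For suitable nonzero constants $\eta_i$, the function $K$ satisfies (2.1) for $i\geq1$ and is odd under each exchange $x\leftrightarrow y$. Its only poles come from $\pi(vx/u)\pi(vy/u)$. The product $K\prod J(x)J(y)$ is invariant under each $\xi\to p\xi$.*

*Proof.* Write $\sim$ for equality up to a factor depending only on $i$ and the fixed parameters. Using $q=tu^2/p$, the factors in (2.1) are
$$T_{\phi(x',\cdot)}=-\frac{px}{tu\,x'^3}\,D\rho(x,x'),\qquad T_{\theta(v\,\cdot)}=-\frac{tu}{vx}\,D\frac1{\pi(vx/u)},\qquad T_{\Gamma[Sz]}\sim\xi^{F/2-s}D\Sigma,$$
$$\frac{\theta(t^2u/x^2)}{\theta(ux^2)}\sim\frac{\langle i-k-2\rangle}{\xi^2\langle i\rangle},\qquad T_{\phi(y,\cdot)}\sim\frac{\xi^4\langle0\rangle\langle k\rangle}{\langle-1\rangle\langle-k-1\rangle},$$
$$T_{\Gamma(uz^2)}\sim\frac{\xi^4}{\langle i-1\rangle\langle i-k-2\rangle},\qquad T_{\Gamma(u/z^2)}\sim\frac{\langle i\rangle\langle i-k-1\rangle}{\xi^4},$$
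and $T_{z^\ell}=q^{-\ell}$. Since
$$\frac{G_m(\xi)}{G_{m-1}(\xi/\tau)}=\langle m\rangle,\qquad \frac{G_m(\xi)}{G_{m+1}(\xi/\tau)}=\frac1{\langle-m-2\rangle},$$
the brackets multiply to $Dh$. By (1.1), $F/2-s=4(\bar e-e)$, so the remaining power of $\xi$ is
$$2(n-1)-2n+4(\bar e-e)-2+4+4e-4\bar e=0.$$
The factor $t^{-3ii'}$ accounts for $(x'y')^{-3}$, and $\eta_i$ absorbs the constants. This proves (2.1).

The denominator of $h_i$ is a product of two $G$'s whose indices have opposite parity. *For $\epsilon=\bar\epsilon$ this is where odd $k$ is needed.* It therefore consists of an odd number of distinct brackets, symmetric under $m\to-m$ and including $\langle0\rangle$. Thus $h_i$ is holomorphic, is odd under $\xi\to1/\xi$, and has a simple zero at $\xi=\sqrt p$. Reversing the order of the products shows that $\Sigma_i$ is even.

The denominator of $\rho(x,x')$ vanishes only if $(x,x')$ is a screening pair modulo $p$. Then the numerators of $\rho(x,y')$ and $\rho(y,x')$ both vanish, and the only other denominator that can vanish is that of $\rho(y,y')$. The same holds with $x'$ and $y'$ exchanged. So there are no poles between different pairs.

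The number of zeros minus poles of $KJ(x)J(y)$ in one period of $\xi$ is
$$4\big(k+e+\bar e-(2i-k)(e-\bar e)\big)+\big(2r+2is+(2k-i)F\big)-4n(k+1)+4(n-1)(k+1)-2N.$$
This vanishes by (1.1) and (1.2). Hence $\xi\to p\xi$ multiplies the function by a constant $C$, and by oddness $\xi\to p/\xi$ multiplies it by $-C$. The simple zero at $\sqrt p$ forces $C=1$. ∎

Let ${\sf e}_v$ denote the sum over $i$ and over the residues at $x=t^l/(uv)$, $l=0,\dots,k$, taken with the measure $d\xi/\xi$. Let $W(v_1,\dots,v_n)$ be the integral of ${\sf e}_{v_1}\cdots{\sf e}_{v_n}\big(\Psi QK\prod J(x)J(y)\big)$ over our torus. It is symmetric in its arguments.

**Lemma 5.** $W(X_-)=(-1)^nW(X_+)$.

*Proof.* We first show that $\sum_vW(v,v_2,\dots,v_n)=0$. The residues of an elliptic function of $\xi$ sum to zero. By oddness the poles in $x$ and in $y$ contribute equally, so it suffices to show that the poles of $J(x)$ contribute nothing.

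Let $R_i(z_j)$ and $R_i'(z_j)$ be the residues at $x=z_j/u$ and $x=uz_j/p$, including $\Psi Q$. By (2.1), $R'_{i-1}(z_j)=-R_i(qz_j)$. The zero of $\phi(y,z_j)$ gives $R_0=R'_k=0$. The contribution is thus $\sum_i\big(R_i(z_j)-R_i(qz_j)\big)$.

This integrates to zero if $R_i$ has no pole between the contour and its image under $q$. Apart from the poles of $\Psi$, the possible poles are as follows.

- At $z_j\in v^{\pm1}\tau^{\mathbb Z}p^{\mathbb Z}$, whose degree is close to $k/2+\mathbb Z$ and so differs from $\delta$.
- At $z_j^2$ or $z_jz_l\in\tau^{\mathbb Z}p^{\mathbb Z}$, which is excluded because $2\delta\notin\mathbb Z$.
- At $z_j/z_l\in u^2p^{\mathbb Z}$, whose degree is not close to zero.
- At $z_j/z_l\in p^{\mathbb Z}$, where the vector factor cancels the pole.

This proves the first claim.

Next we show that $W$ vanishes when two arguments coincide. Let $x,x'$ belong to the same $v$. The numerator of $\rho(x,x')$ then vanishes. Counting zeros as in Lemma 4, the coefficient is zero unless $(x,y')$ and $(x',y)$ are also screening pairs and $y'=t^my$ with $m\neq0$. In that case the re-paired term multiplies the same function of $z$.

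To compare the two coefficients, displace the second pair so that $y'=t^mye^\sigma$. Use (2.1) to move $y$ to $t^my$ and $y'$ to $t^{-m}y'$. As $\sigma\to0$ the step factors of the two moves cancel, except for
$$\rho(t^my,t^{-m}y')/\rho(y,y').$$
This is a ratio of simple zeros with arguments $t^me^{-\sigma}$ and $t^me^{\sigma}$, and it tends to $-1$. The two terms cancel.

By the first claim we may replace $\sum_{X_-}{\sf e}_v$ by $-\sum_{X_+}{\sf e}_v$, one factor at a time. By the second, $(\sum_{X_\pm}{\sf e}_v)^n$ gives $n!\,W(X_\pm)$. ∎

**2) $SU(N_c)$ with equal ranks and shifted fundamentals:**

**Proposition.** *Let $\bar F=0$ and $N=\widetilde N$. Then (1.4) holds whenever the fundamentals form pairs with products $cq^{m_f}$, where $m_f\in\mathbb Z$ and $\sum m_f=0$.*

*Proof.* For the $f$-th pair $(a,a')$ of $A_0$, let $|m_f|$ of the points $v$ tend to $v_j=q^{j-1}a$, $j=1,\dots,|m_f|$. Take them in $X_+$ if $m_f>0$ and in $X_-$ if $m_f<0$. No pole reaches the contour. No coefficient diverges either, since $q\in t^{k+1}p^{\mathbb Z}$ keeps the sets of $k+1$ poles disjoint.

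*Only one term survives.* The residue with labels $(i,l)$ at $v_j$ has
$$y_j\in u^2a\,t^{g_j}p^{\mathbb Z},\qquad g_j=(k+1)(j-1)-(k-i)-l .$$
Let $j$ be the first index with $(i,l)\neq(k,0)$. If $g_j<0$, the factor of $\Sigma_i$ belonging to $(a,a')$ vanishes, since it has zeros for $i-2k\le g_j\le-1$.

Otherwise $0\le g_j-g_{j'}\le k$ for some $j'<j$. Because $x_{j'}y_{j'}=u$, the denominators of $\rho(x_j,y_{j'})\rho(y_j,x_{j'})$ cancel $\pi(x_j/x_{j'})\pi(y_j/y_{j'})$. The factor $\pi(y_{j'}/y_j)$ remains, and it is zero.

The surviving term has $(x,y)=(1/uv,\,u^2v)$ for every screened point $v$, and
$$\theta(vz)\,\phi(x,z)\,\phi(y,z)=-\frac{vz}{\theta(cz/qv)}.$$
Screened points thus lower $a'$ by powers of $q$, while the other points raise $a$. In $W(X_-)$ the fundamentals become
$$A=A_0+(1-q)(cX_-^*/q-X_+),\tag{2.3}$$
which is the list in the proposition. In $W(X_+)$ they become $cA^*$. Lemma 5 now reads
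$$C_-\,I_N(S;\ell+n)=(-1)^nC_+\,I_N(\widetilde S;\ell+n),\tag{2.4}$$
where $C_\pm$ are the coefficients of the surviving terms. Their ratio is independent of $\ell$.

*The ratio is $M$.* Keep $v$ generic for the moment. Write $\doteq$ for equality up to a constant times a monomial in $v$ and the quark fugacities. Substitution in (2.2) gives
$$C_\pm\doteq\prod_{v\in X_\pm}\theta\big[u\Lambda v^2+(L+u[k]A_0)v\big]\prod_{\{v,v'\}\subset X_\pm}\frac{\pi(u^3vv')}{\pi(uvv')}\prod_{v\in X_\pm,\,v'\in X_\mp}\frac1{\pi(v/v')\,\pi(uvv')}.\tag{2.5}$$
Here $\theta[u\Lambda v^2]\doteq h_k/\pi(uv^2)$. Since $\langle m\rangle\doteq\theta(t^{k-m}uv^2)$, summing the geometric series for each of the four sign choices gives
$$2\Lambda=\bar\epsilon\lambda(1+t^{k+1})-[k](1-t^{k+1}).$$

Now insert (2.3) in (1.3). Use $\Gamma[(1-q)f]=1/\theta[f]$, and then replace $q$ by $t^{k+1}$ inside $\theta$.

- The terms involving only $X_+$ give the first two products in $C_+$.
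- The terms involving only $X_-$ give the inverse of the first two products in $C_-$.
- The mixed terms give $\prod\pi(v_-/v_+)/\pi(v_+/v_-)$, with $v_\pm\in X_\pm$.

Therefore ${\cal R}=(-1)^nC_+/(C_-M)$ is a constant times a monomial. It is symmetric in each of $X_\pm$ and is inverted by their exchange. Hence ${\cal R}=\pm(\prod v_+/\prod v_-)^\nu$ for some integer $\nu$.

Take $\ell=-n$ in (2.4) and let $\tau\to0$ with all degrees fixed. Every matter and meson gamma function has an argument of degree strictly between $0$ and $2k+2$, so it tends to $1$. Both integrals tend to the total Haar measure, which is $1$. Thus ${\cal R}\to1$ for arbitrary phases of the pairs $(a,a')$, and so ${\cal R}=1$.

Since $\mu=1$ here, this proves (1.4). Lemma 1 removes the restrictions on the degrees, including that on $\deg q$. ∎

**3) $SU(N_c)$ with arbitrary ranks and flavors:**

First keep $\bar F=0$. By (1.1) and (1.2), $F$ and $\widetilde N-N$ are even. Call $(j,m)\in\mathbb Z^2$ *safe* if $jm\le0$ and $|j|\le(k+1)|m|$. We claim that (1.4) holds when the pairs have products
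$$aa'=c\,t^{j_f}q^{m_f},\qquad \sum m_f=0,\qquad \sum j_f=(\widetilde N-N)/2,\tag{2.6}$$
with every $(j_f,m_f)$ safe.

Start from the proposition with $\sum|j_f|$ additional type I spectators. Absorb them one at a time, by move (I) for $j_f<0$ and by move (I′) for $j_f>0$. This gives (2.6) with the required ranks.

We must check the hypothesis of Lemma 3. Apart from $\gamma$ and elements of ${\cal M}\setminus\{1\}$, a chain either depends on the free positions of the quarks or lies in $t^{1\pm j}q^{\pm m}{\cal M}$ for a safe $(j,m)$. Writing $t=(pq)^{1/(k+1)}$, such a monomial has a positive exponent of $p$ or of $q$, so it is not $1$. The same inequalities exclude further poles and zeros of the prefactors.

Now fix generic $\tau,q$ and put $\varrho=\log|q|/\log|t|$, an irrational number in $(0,k+1)$. For all pairs but the last, take $m_f$ large and $j_f=-\lfloor\varrho m_f\rfloor$. The last pair is determined by (2.6) and is also safe. Each of the $F/2-1$ independent products then runs through an infinite subset of a compact annulus, while the other parameters remain free. The identity theorem gives (1.4) for all fugacities with $\bar F=0$.

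For general $(F,\bar F,s,\widetilde N)$, start from $(F+\bar F,\,0,\,s+\bar F,\,\widetilde N+k\bar F)$ and apply move (II) $\bar F$ times. Since $F+\bar F\geq4$, condition (1.1) fixes no product of two of these quarks, so no further singularity is met. This proves (1.4).

It remains to prove (1.5). On a compact set of parameters and a large annulus in $\zeta$, Lemma 1 gives a Laurent polynomial $P(\zeta)$ that clears the $\zeta$-dependent poles of both sides. The Laurent coefficients of $P\,{\cal I}_N$ are finite combinations of the $I_N(S;\ell)$. This is true in the initial region, and hence everywhere by continuation. The same holds on the magnetic side. By (1.4), all Laurent coefficients of
$$P(\zeta)\big({\cal I}_N(S;\zeta)-M\,{\cal I}_{\widetilde N}(\widetilde S;\zeta/\mu)\big)$$
vanish. This completes the proof of the theorem. ∎

**4) $SU(N_c)$ with an adjoint, a symmetric or antisymmetric flavor and $N_f$ fundamental flavors:**

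This is the fourth family of [1]. Take $\epsilon=\bar\epsilon$, $k$ odd, $r=s=0$ and $F=\bar F=N_f\geq2$. The magnetic group is
$$SU(3kN_f+4\epsilon-N_c).$$
Equation (1.3) contains the mesons $\widetilde QX^jQ$, $\widetilde QX^jY\widetilde YQ$, $Q\widetilde YX^jQ$ and $\widetilde QX^jY\widetilde Q$ for $0\le j<k$. The last two have flavor symmetry $\epsilon(-1)^j$. The case $N_f=1$ is not covered, since there the anomaly condition can place the integrals on a pole.

The simplest case can be checked by hand. Take $k=1$, $\epsilon=-1$, $N_f=2$ and $N=\widetilde N=1$. Then $a_1a_2b_1b_2=\tau^2$, $M=1$ and $\mu=b_1b_2/\tau$. Both sides of (1.5) equal $\prod_f\Gamma(a_f\zeta)\Gamma(b_f/\zeta)$.

**5) $SU(N_c)$ with an adjoint, an antisymmetric tensor and a conjugate symmetric tensor:**

This is the fifth family of [1]. Take $\epsilon=-1$, $\bar\epsilon=1$, $r=s=0$ and $F=\bar F+8$. The magnetic group is
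$$SU\big(\tfrac{3k}2(F+\bar F)-N_c\big).$$
Now $\lambda=[k]$, so every $Q\widetilde YX^jQ$ is symmetric and every $\widetilde QX^jY\widetilde Q$ is antisymmetric. The two $G$'s in $h_i$ have consecutive indices, and no condition on $k$ arises. The identity for this chiral $D_{k+2}$ model therefore holds for even as well as odd $k$, and for every $\bar F\geq0$.
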